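\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\p}{\partial}
\newcommand{\M}{\mathsf M}
\newcommand{\tM}{\widetilde{\mathsf M}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}

\title{Semiclassical inverse spectral problem for elastic Rayleigh waves with variable Poisson ratio}
\author{Claude}
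\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a stratified isotropic half space from the high-frequency asymptotics of its Rayleigh modes. De Hoop, Iantchenko, van der Hilst and Zhai recovered an \textit{S}-wave speed with multiple wells from the semiclassical spectrum modulo $o(h^{5/2})$, when the Poisson ratio is a known constant. We remove the hypothesis on the Poisson ratio: for a generic \textit{S}-wave speed, the spectrum modulo $o(h^6)$ determines both the \textit{S}- and the \textit{P}-wave speed. If the Poisson ratio is an unknown constant, or an unknown function of the \textit{S}-wave speed, then $o(h^2)$ suffices. Both exponents are optimal.
\end{abstract}

\section{Introduction}

This paper concerns the inverse spectral problem for Rayleigh waves in a stratified, isotropic elastic half space. In the semiclassical description of surface waves \cite{dHINZ}, the squared phase velocities of the Rayleigh modes of wave number $1/h$ are the eigenvalues of a $2\times2$ system $H_h$ in the depth variable $Z\le0$. Its coefficients $\lambda(Z)$ and $\mu(Z)$ are the Lam\'e moduli divided by the density, so that the \textit{S}- and \textit{P}-wave speeds are $\sqrt\mu$ and $\sqrt{\lambda+2\mu}$. We ask for which $N$ the eigenvalues, known up to an error $o(h^N)$, determine these two functions.

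De Hoop, Iantchenko, van der Hilst and Zhai treated Love waves in \cite{Love} and Rayleigh waves in \cite{Ray}. The main theorem of \cite{Ray} recovers a generic profile $\mu$ with $N=5/2$, provided that the Poisson ratio is constant and known. It adapts the method of Colin de Verdi\`ere \cite{CdV2011}, who applied the Abel transform to the first two Bohr--Sommerfeld actions of a Schr\"odinger operator; see also \cite{Gurarie,GW}, and \cite{FHS} for potentials depending on $h$. Results on both Lam\'e parameters are available from boundary data at fixed frequencies \cite{BHN,dHI}, and in the form of spectral rigidity for spherically symmetric bodies \cite{IdHK}.

We show that, for generic $\mu$ and arbitrary $\lambda$, both functions are determined with $N=6$, and that an error $\cO(h^6)$ leaves even $\mu$ undetermined. In the situation of \cite{Ray} we lower $5/2$ to the optimal value $2$, and the Poisson ratio need not be known.

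The difficulty comes from the wells separated from the boundary, that is, from the low velocity zones. Such a well has two flanks and carries four unknown functions, so four actions are needed. They give a nonlinear system of differential equations, which has an irregular singularity wherever the two flanks are equally steep. We solve it from the top of the well downwards. At a generic singularity the singular solutions turn out to oscillate rather than decay, and this gives unique continuation.

Section~\ref{s:setting} contains the assumptions and the statements. In Section~\ref{s:BS} we reduce $H_h$ to scalar equations and derive quantization rules to all orders. Uniqueness is proved in Section~\ref{s:inverse} and optimality in Section~\ref{s:sharp}. The singular points are studied in the Appendix.

\section{Semiclassical description of Rayleigh waves}\label{s:setting}

\subsection{The Rayleigh operator and the data}

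We use the operator of \cite{Ray}, where the coefficients are written $\hat\lambda,\hat\mu$. With primes denoting $Z$-derivatives,
\[
H_h\begin{pmatrix}\varphi_2\\ \varphi_3\end{pmatrix}
=\begin{pmatrix}
-h^2(\mu\varphi_2')'-\ii h\big((\mu\varphi_3)'+\lambda\varphi_3'\big)+(\lambda+2\mu)\varphi_2\\[2pt]
-h^2((\lambda+2\mu)\varphi_3')'-\ii h\big((\lambda\varphi_2)'+\mu\varphi_2'\big)+\mu\varphi_3
\end{pmatrix},
\]
with the conditions $\ii\varphi_3+h\varphi_2'=0$ and $\ii\lambda\varphi_2+h(\lambda+2\mu)\varphi_3'=0$ at $Z=0$. A \emph{medium} is a pair $\M=(\lambda,\mu)$ satisfying

\begin{assumption}\label{a:medium}
The functions $\lambda,\mu$ are smooth on $]-\infty,0]$ and constant on some half line $Z\le Z_I<0$, where $\mu=\mu_I$. On $]Z_I,0[$ we have $0<\mu(0)<\mu(Z)<\mu_I$. Everywhere, $\lambda+\mu>0$ and $\lambda+2\mu\ge\mu_I$.
\end{assumption}

The spectrum of $H_h$ below $\mu_I$ is discrete \cite{dHINZ}. We list it with multiplicity as $\Lambda_0(h)\le\Lambda_1(h)\le\cdots$. By Korn's inequality it has a positive lower bound independent of $h$. Quantities attached to a second medium $\tM$ carry a tilde.

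\begin{definition}
Two media with the same $\mu_I$ have the same semiclassical spectrum modulo $o(h^N)$ if, for every $E<\mu_I$, we have $\Lambda_\alpha(h)-\tilde\Lambda_\alpha(h)=o(h^N)$ as $h\to0$, uniformly over those $\alpha$ for which one of the two eigenvalues is at most $E$. The definition for $\cO(h^N)$ is the same.
\end{definition}

\subsection{Recovery from the semiclassical spectrum}

The remaining assumptions involve $\mu$ only.

\begin{assumption}\label{a:morse}
The function $\mu$ has finitely many critical points in $]Z_I,0[$. They are nondegenerate and their critical values are distinct.
\end{assumption}

For $\mu(0)<E<\mu_I$, the components of $\{\mu<E\}$ are called \emph{wells}. One of them is the \emph{half well} $]f_-,0]$, and the others are \emph{full wells} $]f_-,f_+[$. The action of a well is $A(E)=\int\sqrt{E/\mu-1}\dd Z$. As $E$ increases, a well appears at each local minimum and two wells merge at each local maximum. Between two consecutive events in which it takes part, a well varies smoothly with $E$. We call such a family, defined on an open interval of energies, a \emph{branch}. The intervals swept out by its turning points $f_\pm$ are its \emph{flanks}.

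\begin{assumption}\label{a:sep}
The actions of two different branches of full wells do not agree to infinite order at any energy.
\end{assumption}

\begin{assumption}\label{a:defect}
There is an integer $m\ge1$ with the following property. If $X_-<X_+<0$, $\mu(X_-)=\mu(X_+)<\mu_I$ and $\mu\le\mu(X_\pm)$ on $[X_-,X_+]$, then $\mu^{(n)}(X_-)\ne(-1)^n\mu^{(n)}(X_+)$ for some $n\le m+1$.
\end{assumption}

\begin{assumption}\label{a:barrier}
If two full wells $]X_-,X[$ and $]X,X_+[$ merge at a local maximum $X$, then
\[
\frac1{\mu'(X_-)}+\frac1{\mu'(X_+)}\notin\Big\{0,\ -\frac{2\mu'''(X)}{3\mu''(X)^2}\Big\}.
\]
\end{assumption}

Among the profiles satisfying Assumption~\ref{a:morse}, the last three assumptions hold generically, with $m=1$. Indeed, it suffices that the differences of actions and the functions $\mu'(f_+)+\mu'(f_-)$ have only simple zeros, and that finitely many numbers do not vanish. The transversality theorem gives this, since local perturbations of $\mu$ change each of these values. We will prove

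\begin{theorem}\label{t:main}
Let $\M$ satisfy Assumptions~\ref{a:morse}--\ref{a:defect}, and let $\tM$ be any medium with the same $\mu_I$. Then $\tilde\lambda=\lambda$ and $\tilde\mu=\mu$ in each of the following cases.
\begin{enumerate}
\item[(a)] $\M$ satisfies Assumption~\ref{a:barrier}, and the semiclassical spectra agree modulo $o(h^{2m+4})$. In the generic case $m=1$, this is $o(h^6)$.
\item[(b)] In each medium $\lambda$ is some function of $\mu$, and the semiclassical spectra agree modulo $o(h^2)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:sharp}
Let $\M$ satisfy Assumptions~\ref{a:morse} and \ref{a:defect}, and let $\mu$ have a local minimum in $]Z_I,0[$.
\begin{enumerate}
\item[(a)] Every $C^\infty$ neighborhood of $\M$ contains a curve of media with pairwise different $\mu$ and the same semiclassical spectrum modulo $\cO(h^6)$.
\item[(b)] If $\M$ has constant Poisson ratio, it lies on a curve of media with this Poisson ratio, pairwise different $\mu$, and the same semiclassical spectrum modulo $\cO(h^2)$.
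\end{enumerate}
If there is only one such minimum, these media can be chosen to satisfy Assumptions~\ref{a:morse}--\ref{a:barrier} with the same $m$.
\end{theorem}

\begin{remark}
Theorem~\ref{t:main}(b) covers unknown constant Poisson ratios, and also monotonic $\mu$ with arbitrary $\lambda$. Its hypotheses compare with those of \cite{Ray} as follows. Assumptions~\ref{a:medium} and \ref{a:morse} describe the setting of that paper. Its symmetry defect hypothesis excludes pairs $X_-\le X_+$ at which $\mu$ is symmetric to infinite order, and so gives Assumption~\ref{a:defect} for some $m$, by compactness. For Schr\"odinger operators a hypothesis of this kind is known to be necessary \cite{CdV2011,GW}. Assumption~\ref{a:sep} is weaker than weak transversality of the periods and puts no condition on the half well. Here weak transversality is understood along the whole of two branches, including the critical values of other wells.
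\end{remark}

\begin{remark}
Assumption~\ref{a:barrier} is used only to decide which of two merging full wells is the deeper one. Without it, the proof shows that at most $2^n$ media satisfying Assumptions~\ref{a:morse}--\ref{a:defect} share a spectrum modulo $o(h^{2m+4})$, where $n$ is the number of such mergers. We do not know whether this ambiguity occurs, nor whether the exponent $2m+4$ is optimal for $m\ge2$.
\end{remark}

\section{Bohr--Sommerfeld quantization}\label{s:BS}

\subsection{Diagonalization of the Rayleigh system}

We take the inverse frequency as the small parameter. For $E>0$ put
\[
p=E^{-1/2},\quad \hbar=hp,\quad s=\hbar^2,\quad e=-\frac1E,\quad
V=-\frac1\mu,\quad V_P=-\frac1{\lambda+2\mu},\quad \kappa=\frac1{\lambda+\mu}.
\]
The wells are the components of $\{V<e\}$. Let $\sigma=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
\[
\mathbf V=\operatorname{diag}(V,V_P),\quad G=I+2\hbar p\mu'\sigma,\quad
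\mathbf d=(-\ii\varphi_2,\varphi_3)^T,\quad \psi=-\mathbf V^{-1}(\hbar\p_Z-p\sigma)\mathbf d .
\]
Then $H_h\varphi=E\varphi$ reads $(\hbar\p_Z+p\sigma)\psi=-G\mathbf d$, and the boundary condition reads $\psi+2\mu p\sigma\mathbf d=0$. The substitution $\psi=G^{1/2}\mathbf z$ gives
\begin{equation}\label{matrix}
\hbar^2\mathbf z''=U\mathbf z,\qquad U=\Gamma^2-\hbar\Gamma'+G^{1/2}\mathbf VG^{1/2},\qquad \Gamma=p\sigma+\tfrac\hbar2G'G^{-1}.
\end{equation}
The matrix $U$ is real and symmetric. Its diagonal entries are even in $\hbar$ and in $p$, while $U_{12}$ is odd in each. We have $U_{22}=V_P-e+\cO(\hbar^2)$ and
\[
U_{11}=V-e+\hbar^2p^2\big(2\mu''+(V_P-V)\mu'^2\big)+\cO(\hbar^4),\qquad
U_{12}=\hbar p\mu'(V+V_P)+\cO(\hbar^3).
\]

\begin{lemma}[Diagonalization]\label{l:diag}
There is a real formal change of unknowns
$(z_1,\hbar z_1',z_2,\hbar z_2')=(I+\cO(\hbar))(y,\hbar y',y_P,\hbar y_P')$,
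whose term of order $\hbar$ is $\mu'$ times a function of $E,\lambda,\mu$, that turns \eqref{matrix} into
\begin{equation}\label{scalar}
sy''+Qy=0,\qquad sy_P''=(V_P-e+\cO(s))y_P,\qquad Q=e-V-\sum_{k\ge1}s^kW_k .
\end{equation}
Each $W_k$ is a polynomial in $e$ and in the derivatives of $V$ and $\kappa$, with coefficients smooth in $(V,\kappa)$. Each of its monomials contains exactly $2k$ differentiations, at least two of which fall on $V$. Moreover,
\begin{equation}\label{W1}
W_1=-e\,(2\mu''-4\kappa\mu'^2).
\end{equation}
\end{lemma}

\begin{proof}
We look for an invariant relation $z_2=B_0z_1+B_1\hbar z_1'$, with $B_0,B_1=\cO(\hbar)$. Under this relation,
\[
\hbar^2z_1''=F_0z_1+F_1\hbar z_1',\qquad F_0=U_{11}+U_{12}B_0,\quad F_1=U_{12}B_1,
\]
and $\hbar\p_Z$ acts on pairs of coefficients by $\mathcal T(B_0,B_1)=(\hbar B_0'+F_0B_1,\ B_0+\hbar B_1'+F_1B_1)$. The second row of \eqref{matrix} becomes
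\[
\mathcal T^2(B_0,B_1)=(U_{12},0)+U_{22}(B_0,B_1).
\]
At order $\hbar^j$ this expresses $V_P-V>0$ times the $j$th coefficient of $(B_0,B_1)$ through $U_{12}$ and the earlier coefficients. Hence there is a unique formal solution. Its $j$th coefficient is polynomial in $p$, and each monomial contains $j$ differentiations, at least one of them on $\mu$. By uniqueness, $B_0$ is odd in $\hbar$, $B_1$ is even in $\hbar$, and both are odd in $p$.

Setting $z_1=\exp(\frac1{2\hbar}\int F_1)\,y$, where $F_1=\cO(\hbar^3)$, we get $Q=-F_0-\frac14F_1^2+\frac\hbar2F_1'$. This has the stated structure. As $B_0=-U_{12}/(V_P-V)+\cO(\hbar^3)$,
\[
W_1=p^2\Big(2\mu''+\mu'^2\,\frac{(V_P-V)^2-(V_P+V)^2}{V_P-V}\Big)=p^2(2\mu''-4\kappa\mu'^2).
\]
Exchanging the two indices gives a complementary invariant relation and the equation for $y_P$.
\end{proof}

\begin{remark}
The second order symbol in the arXiv version of \cite{Ray} has $\lambda/(\lambda+\mu)^2$ in the place of $\kappa$ in \eqref{W1}. We do not use that symbol.
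\end{remark}

\subsection{Quantization rules for multiple wells}

Let $P=\sum s^kP_k$ be the formal solution of
\begin{equation}\label{riccati}
P^2=Q+sP^{1/2}(P^{-1/2})'',\qquad P_0=(e-V)^{1/2},
\end{equation}
so that $P^{-1/2}\exp(\pm\frac\ii\hbar\int P)$ solves $sy''+Qy=0$. Let $\Pi_0(\xi)=\xi_+^{-1/2}$, and let $\Pi_j$, $j\in\Z$, be its $j$th distributional derivative, primitives being taken from $-\infty$. Then $\xi\Pi_j=(\frac12-j)\Pi_{j-1}$. Writing $e=V+(e-V)$, we obtain finite sums
\[
P_k=\sum_jP_{kj}(Z)\,\Pi_j(e-V),
\]
with smooth coefficients independent of $e$. In particular, omitting the argument $e-V$,
\begin{equation}\label{P1}
P_0=\tfrac12\Pi_{-1},\qquad P_1=-\tfrac12W_1\Pi_0-\tfrac14V''\Pi_1+\tfrac5{24}V'^2\Pi_2 .
\end{equation}
For a well we set $S_k(e)=\int P_k\dd Z$. The integral is taken in the sense of distributions in $e$, which amounts to taking Hadamard's finite part at the turning points. Note that $S_0/\hbar=A/h$. We also put
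\[
\eta=(V_P(0)-e)^{1/2},\qquad r_0=\frac{(1-2\mu(0)p^2)^2}{4\mu(0)^2p^2\eta},\qquad
\theta_0=\arctan\frac{r_0}{\sqrt{e-V(0)}}-\frac\pi4 .
\]
The scalar rule to all orders is classical \cite{Dunham,CdV2005}, and the leading order rule for the half well goes back to \cite{Woodhouse,KW}.

\begin{proposition}\label{p:BS}
Let $\M$ be a medium.
\begin{enumerate}
\item[(i)] Near a compact interval of regular values of $\mu$ in $]\mu(0),\mu_I[$, the eigenvalues of $H_h$ coincide modulo $\cO(h^\infty)$, with multiplicities, with the roots of the equations $\Theta^j(E,h)\in\pi\Z$, one equation for each well. The $\Theta^j$ have expansions in powers of $h$ that can be differentiated in $E$, and
\begin{align*}
\Theta^j&\sim\frac\pi2+\frac1\hbar\sum_ks^kS_k^j(e)&&\text{for a full well }(j\ge1),\\
\Theta^0&=\frac1\hbar S_0^0(e)+\theta_0+\hbar\big(S_1^0(e)+\theta_1\big)+\cO(h^2)&&\text{for the half well}.
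\end{align*}
Here $\theta_1$ depends only on $E$ and on $\lambda,\mu,\lambda',\mu'$ at $Z=0$.
\item[(ii)] We have $\Lambda_1(h)\to\mu(0)$ and $\Lambda_0(h)=E_R+hE_R'+\cO(h^2)$ for some constants $E_R,E_R'$. The numbers $\mu(0)$ and $E_R$ determine $\lambda(0)$. Together with $\mu'(0)$ and $E_R'$ they determine $\lambda'(0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We replace formal series by Borel sums and work modulo $\cO(h^\infty)$.

\emph{The boundary.} Since $V_P>e$, a bounded $y_P$ is a boundary layer, and $\hbar y_P'/y_P=\eta-\hbar V_P'/(4\eta^2)+\cO(\hbar^2)$ at $Z=0$. Up to multiples of $\hbar\mu'(0)$ and terms $\cO(\hbar^2)$, the boundary conditions are
\[
(1-2\mu p^2)y=2\mu p\,\hbar y_P',\qquad (1-2\mu p^2)y_P=2\mu p\,\hbar y' .
\]
The first fixes the amplitude of $y_P$. The second then becomes the real Robin condition
\begin{equation}\label{robin}
\hbar y'(0)=r\,y(0),\qquad r=r_0+\hbar\Big(\frac{r_0V_P'(0)}{4\eta^3}+c\,\mu'(0)\Big)+\cO(\hbar^2),
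\end{equation}
where $c$ depends only on $E$, $\lambda(0)$ and $\mu(0)$.

\emph{Turning points.} Near $f_-$ we use Cherry's construction \cite{Cherry}. We solve $\zeta\zeta'^2=Q+s\zeta'^{1/2}(\zeta'^{-1/2})''$ with $\zeta=\sum s^k\zeta_k$ and $\frac23\zeta_0^{3/2}=\int_{f_-}^ZP_0$. For $k\ge1$ the equation prescribes $2\zeta_0\zeta_0'\zeta_k'+\zeta_0'^2\zeta_k$, and it has a unique smooth solution. The solution of \eqref{scalar} that decays outside the well is $\zeta'^{-1/2}\mathrm{Ai}(-\hbar^{-2/3}\zeta)$. By the modulus and phase expansions of the Airy function \cite[\S9.8]{DLMF}, inside the well it is a multiple of
\begin{equation}\label{cos}
P^{-1/2}\cos\Big(\frac1\hbar\int_{f_-}^ZP-\frac\pi4\Big),
\end{equation}
where the primitive of $P$ has the form $\sum c_ks^k\zeta^{3/2-3k}$. Its expansion at $f_-$ contains only half-odd powers of $Z-f_-$, so it is the finite part integral. The same holds at $f_+$. In a full well the two cosines are proportional exactly when $\Theta^j\in\pi\Z$. In the half well, \eqref{cos} satisfies \eqref{robin} exactly when
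\[
\Theta^0:=\frac1\hbar\int_{f_-}^0P-\frac\pi4+\arctan\frac{r+\hbar P'/(2P)}{P}\Big|_{Z=0}\in\pi\Z .
\]

\emph{Multiplicities.} Every root gives a quasimode with error $\cO(h^\infty)$. These are almost orthonormal, because different wells have disjoint closures and the roots of one well have spacing comparable to $h$. Conversely, let $\varphi$ be a normalized eigenfunction with eigenvalue $E$. By ellipticity it is $\cO(h^\infty)$ away from the wells. Near a turning point, $y$ is a multiple of the above solution modulo $\cO(h^\infty)$, since the one built on $\mathrm{Bi}$ grows exponentially outside the well. Hence the amplitude $c_j$ of $\varphi$ in well $j$ satisfies $c_j\sin\Theta^j(E,h)=\cO(h^\infty)$. That is, $c_j(E-E^j)=\cO(h^\infty)$, where $E^j$ is the nearest root for that well. The $E$-derivatives of the local solutions grow at most polynomially in $1/h$. So $\varphi$ is, modulo $\cO(h^\infty)$, a combination of the quasimodes of the roots $E^j$. For any $N\ge2$, split the roots into groups of bounded size separated by gaps of at least $h^N$. The eigenfunctions and the quasimodes of each group span spaces of the same dimension, which proves (i).

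For $E<\mu(0)$ the function $y$ is a boundary layer too, and the same argument gives the rule
\[
\sqrt{V-e}-\frac{\hbar V'}{4(V-e)}+\cO(\hbar^2)=r\qquad\text{at }Z=0 .
\]
At leading order this is Rayleigh's equation $(2-E/\mu)^2=4\sqrt{(1-E/\mu)(1-E/(\lambda+2\mu))}$. The difference of its two sides is strictly convex in $E$, vanishes with negative slope at $0$, and is positive at $\mu(0)$. So there is a single root $E_R\in\,]0,\mu(0)[$, and it is simple. The equation then gives $\lambda(0)$ in terms of $\mu(0)$ and $E_R$. By \eqref{robin}, $E_R'$ is a linear combination of $\mu'(0)$ and $V_P'(0)$, in which the coefficient of $V_P'(0)$ is nonzero since $r_0\ne0$. Finally, regular values accumulate at $\mu(0)$ by Sard's theorem, so (i) gives $\Lambda_1(h)\to\mu(0)$.
\end{proof}

\subsection{Local form of the actions}

From now on we label energies by $e$, or by the value $u$ of $V$, and we write $\p=\mathrm d/\mathrm du$. Consider a branch defined on $]a,b[$, and let $\Omega$ be the union of its wells. On $]-\infty,b[$ define the distributions
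\[
J_k=\sum_j\p^j\,V_*(P_{kj}1_\Omega\dd Z),
\]
where $V_*$ is the push-forward by $V$. At a regular value, $\Pi_0*J_k$ is the sum of the $S_k$ over the wells contained in $\Omega$. It determines $J_k$ by Abel's formula $\Pi_1*\Pi_0=\pi\delta$. Multiplication of $\Pi_0*J$ by $e$ corresponds to applying
\[
\cE_0=u+\tfrac12\p^{-1}
\]
to $J$. Note that $\p\cE_0=u\p+\frac32$.

Let $\Psi(u)$ and $\Psi_\kappa(u)$ be the sums of $|V'|$ and of $\kappa|V'|$ over the points of $\Omega$ where $V=u$. From \eqref{W1}, \eqref{P1} and an integration by parts,
\begin{equation}\label{J01}
2J_0(u)=|\Omega\cap\{V<u\}|,\qquad
J_1=-\tfrac1{24}\p^2\Psi+\cE_0\big(\p(u^{-2}\Psi)-2u^{-4}\Psi_\kappa\big).
\end{equation}
For a half well, $J_1$ contains additional boundary terms, which depend only on $\mu(0)$ and $\mu'(0)$.

On a flank we use the coordinate $x=\pm Z$ in which $V$ increases. The $P_{kj}$ keep their form, as they contain an even number of differentiations. A flank is described by two functions of $u$, namely $x_\pm=\pm f_\pm$ and $\kappa_\pm=\kappa(f_\pm)$. We put $v=|V'|=1/\p x$ and $w=v^2$. Fix $K$. If $n$ is large enough, then for $k\le K$ and on $]a,b[$,
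\[
\p^nJ_k=\sum_{\text{flanks}}I_k[x,\kappa],\qquad I_k[x,\kappa]=\sum_j\p^{n+j}(P_{kj}/v).
\]
Here $I_k$ is a polynomial in $v$ and in the $u$-derivatives of $x$ and $\kappa$, with coefficients smooth in $(u,\kappa)$.

To describe the linearization of $I_k$ we use formal pseudodifferential operators $\sum_{j\le j_0}c_j(u)\p^j$. Let $\cS^l$ be the space of series $\sum_{k\ge0}s^kL_k$ in which $L_k$ has order at most $2k+l$. The symbol of such a series is $\sum s^k\ell_k(u)\tau^{2k+l}$, where $\ell_k$ is the coefficient of $\p^{2k+l}$ in $L_k$.

\begin{lemma}\label{l:lin}
Modulo $s^{K+1}$, the derivative of $\sum s^kI_k$ in the direction $(\dot x,\dot\kappa)=(\alpha,\beta)$ is $\frac12\p^n\cA(\cM\alpha+s\cN\beta)$, where
\begin{enumerate}
\item[(i)] $\cA=1+\sum_{k\ge1}s^k\sum_{j\le3k}\p^j\circ R_{kj}$, the inner sums are finite, the $R_{kj}$ are smooth functions of $Z$, and $R_{k,3k}=(w/12)^k/k!$;
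\item[(ii)] $\cE:=\cA^{-1}\cE_0\cA$ belongs to $\cS^0$ and has symbol $u-\frac14ws\tau^2$;
\item[(iii)] $\cM,\cN\in\cS^0$, with $s^0$ terms $1$ and $-4\cE_0u^{-4}v$, respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\langle\sum c_j\Pi_j(e-V)\rangle=\sum\p^j(c_j/v)$, so that $I_k=\p^n\langle P_k\rangle$. This map annihilates $x$-derivatives and turns multiplication by $e$ into $\cE_0$. Let $\delta$ denote the variation at fixed $x$, so that $\delta V=-v\alpha$ and $\delta\kappa=\beta-\kappa_x\alpha$. The variation of $c/v=c\,\p x$ at fixed $u$ is $\delta c/v+\p(c\alpha)$. Hence the variation of $\langle P\rangle$ is $\langle\delta P\rangle$.

Put $R=1/P=\sum s^kR_{kj}\Pi_j$ and $\chi=P^{-1/2}$. By \eqref{riccati}, $Q=\chi^{-4}-s\chi_{xx}/\chi$, whence
\[
R\,\delta Q=2\,\delta P-s(\chi\,\delta\chi_x-\chi_x\delta\chi)_x .
\]
Thus $2\langle\delta P\rangle=\langle R\,\delta Q\rangle$. With $\cA=\sum s^k\p^j\circ R_{kj}$ we have $\langle Rg\rangle=\cA(g/v)$ for every $g$ independent of $e$. By Lemma~\ref{l:diag}, therefore,
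\begin{equation}\label{lin}
2\langle\delta P\rangle=\cA\alpha+\sum_{l\ge1}\sum_is^l\,\cE_0^i\,\cA\,v^{-1}\big(D_{li}(v\alpha)+D'_{li}(\beta-\kappa_x\alpha)\big),
\end{equation}
where $D_{li}$ and $D'_{li}$ are differential operators in $\p_x=v\p$, of orders at most $2l$ and $2l-2$, with coefficients smooth in $Z$. By \eqref{W1}, the only nonzero $D'_{1i}$ is $D'_{11}=-4u^{-4}v^2$. Since $\cE_0^i\cA=\cA\cE^i$, statement (iii) follows from (ii).

Being a product of two solutions of \eqref{scalar}, $R$ satisfies $sR_{xxx}+4QR_x+2Q_xR=0$; compare \cite{GD}. The term of highest index in $(4(e-V)\p_x-2v)(c\,\Pi_j)$ is $4jvc\,\Pi_j$. Induction on $k$ then gives $R_{kj}=0$ for $j>3k$ and $12kR_{k,3k}=wR_{k-1,3k-3}$. This is (i).

By the same equation, $R(sg_{xxx}+4Qg_x+2Q_xg)$ is an $x$-derivative for every $g$. Writing $\sum s^kW_k=\sum_ie^iW^{(i)}$ and applying $\langle\cdot\rangle$, we find
\[
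\cE=\cE_0-\frac s4\,\p\circ v\,\p\circ v+\sum_i\cE^i\Big(W^{(i)}+\tfrac12(\p W^{(i)})\,\p^{-1}\Big),
\]
a perturbation of Lenard's recursion operator. As $W^{(i)}=\cO(s)$, (ii) follows by induction on the power of $s$.
\end{proof}

In particular, $I_k$ has order $n+3k$ in $x$ and order $n+3k-3$ in $\kappa$. In its linearization, the coefficients of these highest derivatives are the coefficients of $z^k$ in
\begin{equation}\label{top}
\tfrac12\exp(wz/12)\qquad\text{and}\qquad -2u^{-3}v\,z\exp(wz/12).
\end{equation}
We will combine this with the following consequence of uniqueness for linear equations with constant coefficients.
\begin{itemize}
\item[(V)] Let $\xi_+\ne\xi_-$, and let $c_\pm(z)$ be polynomials of degree less than $n_\pm$. If $\sum_\pm c_\pm(z)\exp(\xi_\pm z)=\cO(z^{n_++n_-})$, then $c_\pm=0$.
\end{itemize}

\section{Unique recovery of $\lambda$ and $\mu$ from the semiclassical spectrum}\label{s:inverse}

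In this section $\M$ satisfies Assumptions~\ref{a:morse}--\ref{a:defect}, and $\tM$ is a medium with the same semiclassical spectrum modulo $o(h^{2K})$, where $K\ge1$.

\subsection{Separation of clusters}

As in \cite{CdV2011} we use Poisson summation. We apply it at a fixed energy and regard the result as a function of $1/h$. This separates the wells by their actions rather than by their periods.

\begin{lemma}\label{l:sep}
The medium $\tM$ satisfies Assumption~\ref{a:morse}. We have $\tilde\mu=\mu$ near $Z=0$. There is a bijection between the branches of the two media that preserves energy intervals, half wells and mergers. Under it, $\tilde S_k=S_k$ for $k\le K$ on full wells, and for $k\le1$ on half wells.
\end{lemma}

\begin{proof}
\emph{Leading order.} By Proposition~\ref{p:BS}(ii), the media have the same $\mu(0)$ and $\lambda(0)$, hence the same $\theta_0$. Put $\gamma_0=\exp(-2\ii\theta_0)$, and $\gamma_j=-1$ for the full wells. The number $\gamma_0$ is real only if $r_0=\sqrt{e-V(0)}$, which by analyticity happens only at isolated energies. Fix a common regular value $E$ at which $\gamma_0\notin\R$. Such values are dense.

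Let $T_j=A_j'(E)>0$ and $g\in C_c^\infty(\R)$. Proposition~\ref{p:BS}(i) and Poisson summation give
\begin{equation}\label{poisson}
\sum_\alpha g\Big(\frac{\Lambda_\alpha(h)-E}h\Big)
=\sum_j\sum_{l\in\Z}\frac{T_j}\pi\,\hat g(2lT_j)\,\gamma_j^l\exp(-2\ii lA_j/h)+o(1).
\end{equation}
For the two media the left sides differ by $o(1)$. The series on the right is an almost periodic function of $1/h$, and such a function vanishes if it tends to $0$ at infinity. Hence the coefficient of each frequency $2A>0$ is the same for both media. It involves finitely many pairs $(j,l)$, and we can choose $g$ with $\hat g(2lT_j)=1/(lT_j)$ for all of them. So the sums $\sum_{lA_j=A}\gamma_j^l/l$ agree for every $A>0$.

Cancel the pairs $(A_j,\gamma_j)$ that are common to the two media. If any remained, the least remaining action would give a nontrivial integer relation between $1$ and $\gamma_0$, which is impossible. Thus the half wells have the same action, and the actions of the full wells agree with multiplicity.

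\emph{Critical points.} Summing over the wells shows that $\int(e-V)_+^{1/2}\dd Z$ is the same for both media. By Abel's formula, so is the measure $V_*\dd Z$ below $-1/\mu_I$. In $]V(0),-1/\mu_I[$ its density is smooth except at the critical values $c$ of $V$. There it is bounded on one side and comparable to $|u-c|^{-1/2}$ on the other. A critical point of $\tilde V$ at a level $c$ gives $]c-\epsilon,c+\epsilon[$ a mass at least of order $\epsilon^{1/2}$, and at least of order $\epsilon^{1/3}$ if it is degenerate. So $\tilde V$ has the same critical values as $V$, and its critical points are nondegenerate and of the same type. There is one at each critical level, because the number of wells changes by one. At levels close to $V(0)$ there is a single flank, so $\tilde\mu=\mu$ near $0$. Proposition~\ref{p:BS}(ii) now gives $\tilde\lambda'(0)=\lambda'(0)$, hence $\tilde\theta_1=\theta_1$.

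\emph{Branches.} By continuity the actions agree with multiplicity at all regular values. By Assumption~\ref{a:sep}, the actions of the full wells of $\M$ cross only at isolated points, where their Taylor series differ. The smooth action of a branch of $\tM$ therefore cannot pass from one of them to another. At a critical value, the branches that begin or end there are recognized by $A\to0$ for a minimum, and by $A'\to\infty$ for a maximum. This gives the bijection.

\emph{Higher orders.} Suppose that on an interval of regular values $\tilde\Theta^j-\Theta^j=h^Nc_j(E)+\cO(h^{N+1})$ for all $j$, where $1\le N<2K$. Corresponding roots differ by $-h^{N+1}(c_j/T_j+o(1))$, whereas the eigenvalues differ by $o(h^{N+1})$. Subtract the left sides of \eqref{poisson} for the two media, divide by $h^N$, and apply Poisson summation to $g'$. As before,
\[
\sum_{lA_j=A}c_j\gamma_j^l=0\qquad\text{for every }A>0 .
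\]
Choose $E$ such that $\gamma_0\notin\R$ and the full wells have distinct actions. The $c_j$ are real, so the least $A_j$ with $c_j\ne0$ would contradict this identity. Hence the $c_j$ vanish on a dense set, and so everywhere. Induction on $N$ completes the proof.
\end{proof}

\begin{lemma}\label{l:J}
For corresponding branches on $]a,b[$ we have $\tilde J_0=J_0$ and $\tilde J_1=J_1$ on $]-\infty,b[$. For full wells and $k\le K$, the restriction of $\tilde J_k-J_k$ to $]a,b[$ extends analytically to $]a,\infty[$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:sep}, $\Pi_0*(\tilde J_k-J_k)$ is supported at finitely many points $c\le a$, each of which is a critical value or $V(0)$. So $\tilde J_k-J_k$ is a finite combination of the $\Pi_j(u-c)$ with $j\ge1$. This proves the last claim. For the first it suffices to show that $\tilde J_k-J_k=\cO((u-c)^{-1/2})$ as $u\downarrow c$, for $k=0,1$.

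This is clear for $k=0$. For $k=1$ we use \eqref{J01}. At a maximum, $\Psi$ and $\tilde\Psi$ are smooth up to $c$ from above. Near $V(0)$ they are equal. A minimum contributes $\sqrt{u-c}$ times a smooth function to $\Psi$. The value of this function at $c$ is $2\sqrt{2V''}$, which is the same for both media because $\tilde J_0=J_0$. In all cases $\p^2(\tilde\Psi-\Psi)=\cO((u-c)^{-1/2})$, and the other terms of $\tilde J_1-J_1$ are bounded.
\end{proof}

\subsection{Reconstruction}

We call a function \emph{flat} at a point if it tends to $0$ there with all its derivatives. The following statement is proved in the Appendix.

\begin{proposition}\label{p:UC}
Let $(x_\pm,\kappa_\pm)$ be the flanks of a branch of full wells of $\M$ on $]a,b[$. Let $(\tilde x_\pm,\tilde\kappa_\pm)$ be the flanks of the corresponding branch of $\tM$, and suppose that
\begin{equation}\label{system}
\sum_\pm I_k[\tilde x_\pm,\tilde\kappa_\pm]=\sum_\pm I_k[x_\pm,\kappa_\pm]\quad\text{on }]a,b[,\qquad 0\le k\le m+2 .
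\end{equation}
If $\tilde x_\pm-x_\pm$ and $\tilde\kappa_\pm-\kappa_\pm$ are flat at $b$, then they vanish on $]a,b[$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take $K=m+2$ in case (a) and $K=1$ in case (b). The flanks cover a dense subset of $[Z_I,0]$. It is therefore enough to show that $\tilde x=x$ and $\tilde\kappa=\kappa$ on every flank.

\medskip\noindent\textbf{Half wells.}
Here $2J_0=x_-$, so $\tilde x_-=x_-$. By \eqref{J01}, $(u\p+\frac32)\big(u^{-4}v(\tilde\kappa-\kappa)\big)=0$, so $u^{-4}v(\tilde\kappa-\kappa)=C|u|^{-3/2}$. As $u\uparrow b$, the turning point tends to a local maximum or to $Z_I$. Hence $v\to0$ and $C=0$.

\medskip
We treat the full wells by descending induction on $b$. A branch that ends at $b$ merges there with a second one into a \emph{parent} branch, for which the claim is already known. Its \emph{outer} flank continues smoothly into a flank of the parent. Its \emph{inner} flank ends at a local maximum $X$. If the parent is a half well, the outer flank is the one with index $-$ in both media. Put $t=b-u$.

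\medskip\noindent\textbf{Full wells, case (a).}
We first show that the outer flank has the same index in both media. If not, the parent is a full well, with end points $X_\pm$ at level $b$. Passing to the other merging branch if necessary, we may assume that the outer flanks are $x_-$ and $\tilde x_+$. The inner flanks have expansions
\[
x_+=X-c_1t^{1/2}-c_2t-c_3t^{3/2}-\cdots,\qquad
\tilde x_-=-\tilde X-\tilde c_1t^{1/2}-\tilde c_2t-\tilde c_3t^{3/2}-\cdots,
\]
with $c_2=-V'''(X)/(3V''(X)^2)$. By the induction hypothesis, $\p\tilde x_+(b)=1/V'(X_+)$. The equality $\tilde x_++\tilde x_-=x_++x_-$ thus gives
\[
\tilde c_1=c_1,\qquad \tilde c_3=c_3,\qquad c_2-\tilde c_2=\frac1{V'(X_-)}+\frac1{V'(X_+)} .
\]
The coefficient of $t^{3/2}$ in $v_+=1/\p x_+$ is $8c_2^2/c_1^3-6c_3/c_1^2$, and the same formula holds for $\tilde v_-$. By \eqref{J01}, the coefficient of $t^{-3/2}$ in $\p(\tilde J_1-J_1)$ is then a nonzero multiple of $\tilde c_2^2-c_2^2$. So $c_2-\tilde c_2\in\{0,2c_2\}$. Written in terms of $\mu=-1/V$, this contradicts Assumption~\ref{a:barrier}.

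On the outer flank, $\tilde x-x$ and $\tilde\kappa-\kappa$ are now flat at $b$, since they vanish above $b$. On the inner flank, $\tilde x-x$ is flat because $\tilde J_0=J_0$, and hence so is $\tilde v-v$. Since $\tilde J_1=J_1$, the function $(u\p+\frac32)\big(u^{-4}(\tilde\kappa\tilde v-\kappa v)\big)$ is flat on that flank. As $\tilde\kappa\tilde v-\kappa v\to0$, this difference is flat, and so is $\tilde\kappa-\kappa$.

It follows that $\p^n(\tilde J_k-J_k)$ is flat at $b$ for $k\le K$. By Lemma~\ref{l:J} it is analytic across $b$, so it vanishes. This is \eqref{system}, and Proposition~\ref{p:UC} completes the induction step.

\medskip\noindent\textbf{Full wells, case (b).}
Here $\kappa=F(V)$ and $\tilde\kappa=\tilde F(\tilde V)$ with bounded functions $F,\tilde F$. Every regular value is attained on the flank of a half well, so $\tilde F=F$ at these values. By \eqref{J01} and Lemma~\ref{l:J},
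\[
\tilde\Psi-\Psi=24\,\p^{-2}\cE_0\big(\p\circ u^{-2}-2u^{-4}F\big)(\tilde\Psi-\Psi)\quad\text{on }]-\infty,b[ .
\]
This is a homogeneous Volterra equation with bounded kernel, for a continuous function that vanishes below $V(0)$. So $\tilde\Psi=\Psi$. As in \cite{CdV2011}, the sums $v_++v_-=\Psi$ and $1/v_++1/v_-=2\p J_0$ determine the unordered pair $\{v_+,v_-\}$ at each level.

By Assumption~\ref{a:defect} the zeros of $v_+-v_-$ have finite order. Hence either $\tilde v_\pm=v_\pm$ on the whole branch, or $\tilde v_\pm=v_\mp$ on the whole branch. In the second case the outer flanks have different indices and the same function $v$. The parent is then a full well for which $v_+-v_-$ is flat at $b$, contrary to Assumption~\ref{a:defect}. So $\tilde x_\pm-x_\pm$ are constants with sum zero, and the one on the outer flank vanishes by continuity. Finally $\tilde\kappa_\pm=F=\kappa_\pm$.
\end{proof}

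\section{Optimality of the accuracy}\label{s:sharp}

Let $\M$ be as in Theorem~\ref{t:sharp}. Consider a branch that begins at a local minimum. Inside its energy interval fix $u_1<u_2<u_3$, such that $[u_1,u_3]$ contains no critical value and $w_+\ne w_-$ on it.

\begin{lemma}\label{l:iso}
Let $\M_\epsilon$, $0\le\epsilon\le1$, be a smooth family of media that differ only on the two flanks of this branch, at levels in $[u_1,u_3]$, with $\p x_\pm>0$. If $\sum_\pm I_k$ is independent of $\epsilon$ for $k<K$, then these media have the same semiclassical spectrum modulo $\cO(h^{2K})$.
\end{lemma}

\begin{proof}
For $k<K$, the change of $J_k$ vanishes below $u_1$ and has vanishing $n$th derivative, so it is zero. Hence the integral of $P_k$ over the modified set is independent of $\epsilon$, at every energy. Fix a small $\delta>0$ and follow the Lipschitz function $\epsilon\mapsto\Lambda_\alpha(h)$ in a compact subset of $]0,\mu_I[$.

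By Proposition~\ref{p:BS}, the eigenvalues with $e\in[u_1-3\delta,u_3+3\delta]$ lie within $\cO(h^{2K})$ of the roots for $\epsilon=0$. The components of this neighborhood have length $\cO(h^{2K})$. An eigenvalue for which $e$ meets $[u_1-2\delta,u_3+2\delta]$ therefore stays in one component.

For the other eigenvalues we use that, for almost every $\epsilon$, the derivative $\dot\Lambda_\alpha$ equals $(\dot H_h\varphi,\varphi)$ for some normalized eigenfunction $\varphi$. If $e<u_1-2\delta$, then $\varphi=\cO(h^\infty)$ on the modified set.

Let $e>u_3+2\delta$, and let $]X_-,X_+[$ be the well of our branch at level $u_3+\delta$. On $[X_-,X_+]$ there is no turning point. So $\varphi$ is there, modulo $\cO(h^\infty)$, a bounded combination of the two solutions $\varphi_\pm$ given by $y=P^{-1/2}\exp(\pm\frac\ii\hbar\int_{X_-}^ZP)$ and $y_P=0$. At fixed $E$, we normalize these to be independent of $\epsilon$ near $X_-$. Near $X_+$ they depend on $\epsilon$ only through a constant factor. Its modulus is independent of $\epsilon$ to all orders, because \eqref{matrix} conserves $\operatorname{Im}(\bar{\mathbf z}^T\hbar\mathbf z')$. Its phase $\pm\frac1\hbar\int_{X_-}^{X_+}P$ has $\epsilon$-derivative $\cO(h^{2K-1})$. Now $\dot H_h\varphi_\pm=-(H_h-E)\dot\varphi_\pm$ modulo $\cO(h^\infty)$. Green's formula on $[X_-,X_+]$ gives
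\[
(\dot H_h\varphi_\pm,\varphi)=\cO(h)\,\big(|\dot\varphi_\pm|+|h\dot\varphi_\pm'|\big)(X_+)+\cO(h^\infty)=\cO(h^{2K}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
For (b), replace $x_\pm$ by $x_\pm\pm\epsilon g$, where $g\in C_c^\infty(]u_1,u_3[)$ is small and nonzero, and keep $\kappa_\pm(u)$. The Poisson ratio and $J_0$ do not change, so Lemma~\ref{l:iso} applies with $K=1$.

For (a), we first add a small constant to $\lambda$, so that $\lambda+2\mu>\mu_I$. Given a small $\beta\in C_c^\infty(]u_1,u_2[)$, replace $\kappa_-$ by $\kappa_-+\beta$. We look for new functions $x_+,x_-,\kappa_+$ that leave $\sum_\pm I_k$ unchanged for $k=0,1,2$. Differentiate the $k$th equation $7-3k$ times. By \eqref{top} and (V), the resulting system can be solved for $\p^{n+7}x_\pm$ and $\p^{n+4}\kappa_+$. Its solution with the unperturbed Cauchy data at $u_1$ exists on $[u_1,u_3]$ and depends smoothly on $\beta$. It equals the unperturbed solution near $u_1$, so it also satisfies the undifferentiated equations.

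Let $\beta$ range over a small ball in a linear space whose finite dimension exceeds the number of Cauchy data. The map from $\beta$ to the Cauchy data at $u_2$ has constant rank on some open set. It is therefore constant along an embedded curve $\epsilon\mapsto\beta_\epsilon$, and the corresponding solutions all coincide on $[u_2,u_3]$. Multiply their deviations from the unperturbed solution by one fixed cutoff, equal to $1$ near $[u_1,u_2]$ and to $0$ near $u_3$. This gives media $\M_\epsilon$, as close to $\M$ as we like, to which Lemma~\ref{l:iso} applies with $K=3$.

If two of them had the same $\mu$, they would have the same $x_\pm$. By \eqref{top} and (V), the equations for $k=1,2$ are then a regular system for $\kappa_\pm$. So the two media would have the same $\beta$.

Finally, with a single minimum Assumptions~\ref{a:sep} and \ref{a:barrier} are void. Assumption~\ref{a:defect} persists, because the perturbations are small and supported where $w_+\ne w_-$.
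\end{proof}

\appendix
\section{Proof of Proposition~\ref{p:UC}}

Let $K=m+2$. Suppose that $\alpha_\pm=\tilde x_\pm-x_\pm$ and $\beta_\pm=\tilde\kappa_\pm-\kappa_\pm$ are flat at some $u_*\in\,]a,b]$. It suffices to show that they vanish for small $t=u_*-u>0$. Let $q$ be the order of vanishing of $w_+-w_-$ at $u_*$. By Assumption~\ref{a:defect}, $q\le m$. If $u_*=b$, exactly one of $w_\pm$ vanishes there, and $q=0$.

\subsection{Reduction to formal solutions}

Let $\mathbb K$ be the field of complex formal Puiseux series in $t$. For its elements, the symbols $\cO$, $o$, $\asymp$ and $|\cdot|$ refer to the leading term as $t\downarrow0$.

\begin{lemma}\label{l:ode}
Let $\mathbf A$ and $\mathbf B$ be smooth matrix functions of small $t>0$, with expansions in $\mathbb K$ that can be differentiated termwise. Suppose that the system $Y_t=\mathbf AY$, $\mathbf BY=0$ has a nonzero solution that is $\cO(t^\infty)$. Then it has a nonzero formal solution $\exp(\phi)\,y$, with $\phi_t$ and the entries of $y$ in $\mathbb K$, such that $\operatorname{Re}\phi_t$ is not $\cO(1/t)$.
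\end{lemma}

\begin{proof}
Put $\mathbf B_0=\mathbf B$ and $\mathbf B_{j+1}=\p_t\mathbf B_j+\mathbf B_j\mathbf A$, so that $\mathbf B_jY=0$ for all $j$. The common kernel over $\mathbb K$ of the expansions of the $\mathbf B_j$ is defined by finitely many of them. It is invariant under $\p_t-\mathbf A$. By the Hukuhara--Turrittin--Levelt theorem \cite[Chapter~3]{vdPS}, it has a basis in which the matrix of the system is $\operatorname{diag}(\omega_i)+C/t$. Here the $\omega_i$ are finite sums of negative rational powers of $t$, and $C$ is a constant matrix commuting with $\operatorname{diag}(\omega_i)$.

Complete this basis, and realize it by smooth functions using Borel's lemma. In the new coordinates $Y=(Y_1,Y_2)$, the constraints give $|Y_2|=\cO(t^\infty)|Y_1|$. Hence
\[
\p_tY_1=\big(\operatorname{diag}(\omega_i)+C/t\big)Y_1+\cO(t^\infty)|Y_1| .
\]
If every $\operatorname{Re}\omega_i$ were $\cO(1/t)$, Gronwall's inequality would bound $|Y_1|$ below by a power of $t$. So some $\operatorname{Re}\omega_i$ is not, and an eigenvector of $C$ in the corresponding block gives the formal solution.
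\end{proof}

Integrate the derivative of $I_k$ along the segment joining the two media. Then \eqref{system} becomes a linear system for $(\alpha_\pm,\beta_\pm)$, whose coefficients differ by flat functions from those of the linearization at $\M$. For $k=0,\dots,3$, differentiate the $k$th equation $3(K-k)+1$ times. By \eqref{top}, the coefficients of $\p^{n+3K+1}\alpha_\pm$ and $\p^{n+3K-2}\beta_\pm$ form a confluent Vandermonde matrix. Modulo a flat function, its determinant is a nonzero constant times $u^{-6}v_+v_-(w_+-w_-)^4$, which is not flat.

The vector $Y$ of the lower derivatives thus solves a system $Y_t=\mathbf AY$, and the undifferentiated equations for $k\le K$ read $\mathbf BY=0$. If $Y\ne0$, Lemmas~\ref{l:ode} and \ref{l:lin} give a nonzero formal solution $\exp(\phi)(\alpha_\pm,\beta_\pm)$ of
\begin{equation}\label{formal}
\sum_\pm\cA_\pm(\cM_\pm\alpha_\pm+s\cN_\pm\beta_\pm)=\cO(s^{K+1}),
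\end{equation}
where now $\alpha_\pm,\beta_\pm\in\mathbb K$, and $\tau=\p\phi$ satisfies
\begin{equation}\label{tau}
\tau\asymp t^{-1-\rho}\ \text{ for some }\rho>0,\qquad \operatorname{Re}\tau\ne\cO(1/t).
\end{equation}
In \eqref{formal} we have factored out $\exp(\phi)$, so $\p$ acts on $y\in\mathbb K$ by $\p y+\tau y=\tau y(1+\cO(t^\rho))$. This map is invertible, which allowed us to cancel $\p^n$. Every formal pseudodifferential operator with coefficients in $\R[[t]]$ then acts on $\mathbb K$, the sums converging $t$-adically. We show that \eqref{formal} and \eqref{tau} are incompatible.

\subsection{Flanks of different slope}

Let $q=0$. Put $\beta_\pm^*=\beta_\pm-\kappa_x\alpha_\pm$ and $b_\pm=-4u^{-3}v_\pm\tau^{-3}\beta_\pm^*$. Normalize the solution so that the largest of $|\alpha_\pm|,|b_\pm|$ is $\asymp1$. On each flank $v\asymp1$ or $v\asymp t^{1/2}$, so $v\tau$ is large. In \eqref{lin} we therefore have
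\[
v^{-1}D_{li}(v\alpha)=\cO(\tau^{2l}\alpha),\qquad v^{-1}D'_{li}\beta^*=\cO(\tau^{2l-2}v\beta^*).
\]
For the second bound we use $v^{2l-3}=\cO(v)$ if $l\ge2$, and the value of $D'_{11}$ if $l=1$. Divide the coefficient of $s^k$ in \eqref{formal} by $\tau^{3k}$ and let $t\to0$. By Lemma~\ref{l:lin}(i), the constant terms satisfy
\[
\sum_\pm\exp(w_\pm z/12)(\alpha_\pm+b_\pm z)=\cO(z^4).
\]
This contradicts (V).

\subsection{Flanks of equal slope}

Let $q\ge1$. Both flanks are regular at $u_*$, so all operators have coefficients in $\R[[t]]$. Write $w_\pm(u_*)=w_0$ and $w_+-w_-=d\,t^q+\cdots$, with $d\ne0$ real. Put
\[
g_1=\frac13,\qquad g_k=\frac{q-k+2}{2k+1}\,g_{k-1}.
\]
Thus $g_k>0$ for $k\le q+1$, and $g_k=0$ for $k\ge q+2$.

\begin{lemma}\label{l:log}
The series $\mathcal L=\sum_{k\ge1}s^kL_k=\log(\cA_-^{-1}\cA_+)$ belongs to $\cS^1$. The coefficient $\ell_k$ of $\p^{2k+1}$ in $L_k$ satisfies
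\[
\Big(\frac{2t}{w_0}\Big)^k\ell_k=\frac d{2w_0}\,g_k\,t^{q+1}+\cO(t^{q+2}).
\]
\end{lemma}

\begin{proof}
We have $\exp(\operatorname{ad}\mathcal L)\,\cE_+=\cE_-$, and $[\cS^1,\cS^0]\subset\cS^0$. By Lemma~\ref{l:lin}(ii) and induction on $k$, the commutator $[L_k,\cE_0]$ has order at most $2k$. Commutation with $\cE_0$ lowers a positive order by exactly one, so $\mathcal L\in\cS^1$.

Write the symbol of $\mathcal L$ as $\tau F$, where $F=\sum\ell_kz^k$ and $z=s\tau^2$. On symbols of $\cS^0$, which are series in $(t,z)$, the map $\operatorname{ad}\mathcal L$ acts as the Poisson bracket
\[
\mathcal D=(F+2zF_z)\,\p_u-2zF_u\,\p_z .
\]
By Lemma~\ref{l:lin}(ii),
\[
(\exp\mathcal D-1)\big(u-\tfrac14w_+z\big)=\tfrac14(w_+-w_-)z .
\]
The terms linear in $z$ give $\ell_1=(w_+-w_-)/12$. So the lowest homogeneous part $F^0$ of $F$, in the variables $(t,z)$, has degree at least $2$, and $\mathcal D$ raises degrees. The lowest part of the left side is then $F^0+2zF^0_z-\frac12w_0zF^0_t$. It is nonzero, since this operator on $F^0$ is triangular with positive diagonal. Hence it equals $\frac14d\,t^qz$. Writing $F^0=\sum c_kt^{q+1-k}z^k$, we get $c_1=d/12$ and $(2k+1)c_k=\frac12w_0(q-k+2)c_{k-1}$, as claimed.
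\end{proof}

Put
\[
\varepsilon=\frac{2t}{w_0\tau^2},\qquad \Delta=\frac d{2w_0}\,t^{q+1}\tau\asymp t^{q-\rho}.
\]
By Lemma~\ref{l:log}, for every $y\in\mathbb K$,
\begin{equation}\label{Lk}
\varepsilon^kL_ky=\big(g_k\Delta+\cO((t+t^\rho)\Delta)+\cO(t^k)\big)\,y .
\end{equation}
Define $y_k^\pm$ by $\cM_\pm\alpha_\pm+s\cN_\pm\beta_\pm=\sum s^k\varepsilon^{-k}y_k^\pm$. By Lemma~\ref{l:lin}(iii), $|y_0^\pm|+|y_1^\pm|\asymp|\alpha_\pm|+|\varepsilon\beta_\pm|$, and
\begin{equation}\label{yk}
y_k^\pm=\cO\big(t^{k-1}(|y_0^\pm|+|y_1^\pm|)\big),\qquad k\ge2 .
\end{equation}
Applying $\cA_-^{-1}$ to \eqref{formal} gives
\[
\exp(\mathcal L)\sum s^k\varepsilon^{-k}y_k^++\sum s^k\varepsilon^{-k}y_k^-=\cO(s^{q+3}).
\]
By \emph{equation $k$} we mean the coefficient of $s^k$ in this identity, multiplied by $\varepsilon^k$. There are three cases.

\medskip\noindent\textbf{Case I: $\rho>q$.}
Here $\Delta$ is large. Normalize so that the largest of $|y_0^\pm|,|y_1^\pm/\Delta|$ is $\asymp1$, and let $a_\pm,b_\pm$ be the constant terms of these series. Divide equation $k$ by $\Delta^k$. By \eqref{Lk} and \eqref{yk},
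\[
\exp(z/3)(a_++b_+z)+a_-+b_-z=\cO(z^4),
\]
which contradicts (V).

\medskip
In the other two cases $\Delta=\cO(1)$. Equations $0$ and $1$ then bound $y_0^-,y_1^-$ by $y_0^+,y_1^+$, and we normalize by $|y_0^+|+|y_1^+|\asymp1$.

\medskip\noindent\textbf{Case II: $\rho<q$.}
Here $\Delta=o(1)$ and $t^q=o(\Delta)$. By \eqref{Lk}, the coefficient of $s^k$ in $\exp\mathcal L$, multiplied by $\varepsilon^k$, acts as $g_k\Delta+o(\Delta)+\cO(t^k)$ for $k\ge1$. For $k\ge2$, equation $k$ thus reads
\[
\Delta(g_ky_0^++g_{k-1}y_1^+)=o(\Delta)+\cO(t^{k-1}).
\]
Taking $k=q+2$ gives $y_1^+=o(1)$. Taking $k=q+1$ then gives $y_0^+=o(1)$, contrary to the normalization.

\medskip\noindent\textbf{Case III: $\rho=q$.}
Here $\Delta\asymp1$, and the errors in \eqref{Lk} and \eqref{yk} are $\cO(t)$. Write $\exp(\Delta\sum g_kz^k)=\sum C_kz^k$. Then
\begin{equation}\label{critical}
C_ky_0^++C_{k-1}y_1^+=\cO(t),\qquad 2\le k\le q+2 .
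\end{equation}

If $q=1$, then $g_2=1/15$ and $g_3=0$. The determinant of the two equations \eqref{critical} must be $\cO(t)$, that is,
\[
C_2^2-C_1C_3=\frac{\Delta^2}{225}+\frac{\Delta^4}{972}=\cO(t).
\]
So $\Delta^2=-108/25+\cO(t)$, and $\tau=\ii c\,t^{-2}+\cO(1/t)$ with $c$ real. This contradicts \eqref{tau}.

If $q\ge2$, let $\Delta_0\ne0$, $a_0$ and $a_1$ be the constant terms of $\Delta$, $y_0^+$ and $y_1^+$. By \eqref{critical}, the series $\exp(\Delta_0\sum g_kz^k)(a_0+a_1z)$ is a polynomial of degree at most one, modulo $z^5$. Its coefficient of $z^2$ shows that $a_0\ne0$. Taking logarithms, we find $\xi_1,\xi_2\in\mathbb C$ such that $k\Delta_0g_k=\xi_1^k-\xi_2^k$ for $k\le4$. The numbers
\[
G_k=\frac{kg_k}{g_1}=\frac{\xi_1^k-\xi_2^k}{\xi_1-\xi_2}
\]
therefore satisfy $G_4-2G_2G_3+G_2^3=0$. But $G_2=2q/5$, $G_3=3q(q-1)/35$ and $G_4=4q(q-1)(q-2)/315$, so that
\[
G_4-2G_2G_3+G_2^3=\frac{8q(2q+5)(4q+5)}{7875}\ne0 .
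\]
All cases are impossible. Hence $Y=0$, and Proposition~\ref{p:UC} is proved. \qed

\end{document}
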